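\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\U}{\mathcal U}
\newcommand{\rr}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\nn}{\mathcal N}
\newcommand{\st}{\tau_{st}}
\newcommand{\sph}{\tau_{0^+,0}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}

\title[A short classification of group topologies]{A short classification of group topologies for free homogeneous structures and Urysohn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{22A05, 22F50, 03C15}

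\begin{document}

\begin{abstract}
Ghadernezhad and de la Nuez Gonz\'alez determined the group topologies below the stabilizer topology on the automorphism groups of free homogeneous structures, the Urysohn space and the Urysohn sphere. We give one short, self-contained proof of these results in their original generality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Minimality}
A Hausdorff group topology is \emph{minimal} if no other Hausdorff group topology is contained in it. It is \emph{totally minimal} if all continuous homomorphisms onto Hausdorff groups are open; see \cite{DM} for a survey. Below, group topologies need not be Hausdorff, and $\{\emptyset,G\}$ is called \emph{trivial}. By pulling back along the homomorphism, one sees that a Hausdorff group topology is totally minimal if the only group topology strictly below it is trivial.

Let $G$ act on a set $\Omega$, and write $G_A$ for the pointwise stabilizer of $A\subseteq\Omega$. If $X\subseteq\Omega$ is invariant, the groups $G_A$ with $A\subseteq X$ finite form a base at $1$ for a group topology $\st^X$. The \emph{standard topology} is $\st=\st^\Omega$.

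Total minimality was proved by Gaughan \cite{Gau} for the infinite symmetric group, by Uspenskij \cite{Usp} for the isometry group of the Urysohn sphere, and by Ben Yaacov and Tsankov \cite{BT} for automorphism groups of stable $\omega$-categorical structures. Ghadernezhad and de la Nuez Gonz\'alez \cite{GN19} went on to describe all group topologies contained in $\st$ in several cases. Their classification consists of the three theorems below, which are the first, third and fourth in their introduction. We reprove all three. We do not treat their further results on simple theories and on the Zariski topology. Definitions are recalled in Section \ref{sec-review}.

\subsection*{Free amalgamation}
The first theorem also appears in the published version \cite{GN23}.

\begin{thmx}\label{thm-free}
Suppose $\M$ is the Fra\"iss\'e limit of a free amalgamation class in a countable relational language, and $G=\Aut(\M)$. The group topologies on $G$ contained in $\st$ are the topologies $\st^X$ with $X\subseteq M$ invariant. Hence $\st$ is totally minimal when $G$ is transitive.
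\end{thmx}

\subsection*{Generalized Urysohn spaces}
Let $\rr=(R,0,\leq,\oplus)$ be a distance monoid, $\U$ an $\rr$-Urysohn space and $G=\Isom(\U)$. Say that $\rr$ \emph{has halves} if for each $r>0$ there is $s>0$ with $s\oplus s\leq r$. In that case the sets $\{g\mid d(x,gx)<r\}$, for $x\in\U$ and $r>0$, generate at $1$ the topology $\tau_m$ of pointwise convergence.\footnote{In \cite{GN19} the inequality is weak. For archimedean $\rr$ this matters only when $|R|=2$, where the weak inequality would define the trivial topology.} The next theorem answers Uspenskij's question \cite{Usp} on the minimality of the isometry group of the unbounded Urysohn space.

\begin{thmx}\label{thm-arch}
Suppose $\rr$ is archimedean. Put $\tau_0=\tau_m$ if $\rr$ has halves, and $\tau_0=\st$ if not. Among the non-trivial group topologies on $G$ contained in $\st$, the topology $\tau_0$ is the least. Hence it is totally minimal.
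\end{thmx}

For a dense subgroup $S$ of $\mathbb R$ and $b\in S_{>0}\cup\{\infty\}$, let $\mathcal S_b$ be the set $\{r\in S\mid 0\leq r\leq b\}$ with $r\oplus s=\min\{r+s,b\}$. This covers the real and rational Urysohn spaces and spheres. Put
\[
N_{x,y}=\{g\in G\mid d(x,gy)\leq d(x,y)\},
\]
and let $\sph$ be generated at $1$ by the sets $N_{x,y}$ with $x\neq y$.

\begin{thmx}\label{thm-four}
Suppose $\rr=\mathcal S_b$. The complete list of group topologies on $G$ contained in $\st$ is
\[
\{\emptyset,G\}\subsetneq\tau_m\subsetneq\sph\subsetneq\st .
\]
\end{thmx}

\subsection*{The method and earlier work}
Let $d_B(x,y)$ be the length of the shortest route from $x$ to $y$ through a finite set $B$. The proof rests on the following implication (Proposition \ref{prop-ury}):
\[
d(x,gy)\leq d_B(x,y)\ \text{ for all }x,y\in A\quad\Longrightarrow\quad g\in G_AG_BG_AG_BG_A .
\]
It requires nothing about the position of $B$ relative to $A$, and it follows from the fact that the maximum of two pseudometrics is a pseudometric. It supplies every upper bound on a topology that we need. In \cite[\S\S6--7]{GN19} these bounds come from three separate constructions, one of which perturbs finite sets into general position and another of which is a long case analysis. The other new step is a count on a tripod (Lemma \ref{lem-tripod}), which replaces the ``downward lemmas'' of \cite[\S7.2]{GN19}. Theorem \ref{thm-free} is the case of the discrete metric. There the ideas are those of \cite{GN19}, and the saving is in the apparatus.

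Several ingredients are borrowed. From \cite{GN19} come the plan of studying which stabilizers lie in a given neighbourhood, the independent translates in Lemmas \ref{lem-merge} and \ref{lem-point}, the doubling of distances, and the use of amalgams to recognize elements of $G_AG_BG_A$. Functions such as $d_B$, and their min-plus products, are central to \cite{Usp}. Factoring automorphisms by means of independence goes back to \cite{MT,TZ}. The group generated by $G_A$ and $G_B$ in Urysohn spaces was studied by Melleray \cite{Mel} and Slutsky \cite{Slu}; what matters here is a bound on the number of factors. The recent paper \cite{NGMP} treats semigroup topologies, including those on monoids of isometric embeddings of Urysohn spaces. We know of no proof of Theorems \ref{thm-arch} and \ref{thm-four} besides the original one. No result of these papers is used below.

\section{Review of the homogeneous structures involved}\label{sec-review}

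\subsection{Free amalgamation classes}
For finite subsets $A,Y$ of a relational structure, write $A\perp_ZY$ if $A\cap Y=Z$ and each tuple from $A\cup Y$ that satisfies a basic relation lies within $A$ or within $Y$. Here $Z$ may be empty. A Fra\"iss\'e class has \emph{free amalgamation} if it is closed under amalgams of this form. Its limit $\M$, with universe $M$, has two standard properties \cite[Chapter 6]{Hod}. Isomorphisms between finite substructures extend to automorphisms; and for finite $A,Y\subseteq M$ and $Z\subseteq A\cap Y$, some automorphism $k$ fixing $Z$ pointwise satisfies $kA\perp_ZY$.

\subsection{Distance monoids and Urysohn spaces}
Following Conant \cite{Con}, a \emph{distance monoid} is a commutative monoid $(R,0,\oplus)$ with a linear order in which $0$ is least and $\oplus$ is non-decreasing. We assume $R\neq\{0\}$ and write $nr$ for the sum of $n$ copies of $r$. The monoid is \emph{archimedean} if for all $r,s>0$ there is $n$ with $nr\geq s$. Metrics and pseudometrics with values in $R$ are defined by the usual axioms, with $\oplus$ in place of $+$.

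An \emph{$\rr$-Urysohn space} is an $\rr$-metric space $\U$ into which all finite $\rr$-metric spaces embed and which is \emph{homogeneous}: isometries between finite subsets extend to isometries of $\U$. No restriction is placed on its cardinality. It has the following extension property.
\begin{itemize}
\item[(EP)] If $P$ is a finite $\rr$-pseudometric space, every distance-preserving map from a subset of $P$ to $\U$ extends to such a map on $P$.
\end{itemize}
Indeed, identify points at distance $0$, embed the quotient, and adjust the embedding by homogeneity.

From now on $A,B,C,D$ denote non-empty finite sets. In any $\rr$-metric space, put
\[
d(x,B)=\min_{z\in B}d(x,z),\qquad d_B(x,y)=\min_{z\in B}\bigl(d(x,z)\oplus d(z,y)\bigr).
\]
The function $d_B$ is symmetric, $d_B\geq d$, and $d_B(x,x)=2d(x,B)$. Moreover,
\begin{align}
d_B(x,y)&\leq d_B(x,z)\oplus d(z,y),\label{eq-lip}\\
d_B(x,y)&\geq d(x,B)\oplus d(y,B)\geq\min\{d_B(x,x),d_B(y,y)\}.\label{eq-diag}
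\end{align}

\section{A criterion for comparing group topologies}\label{sec-criterion}

In this section $G$ is a group of isometries of a non-empty $\rr$-metric space. Put
\[
K(A,B)=\{g\in G\mid d(x,gy)\leq d_B(x,y)\text{ for all }x,y\in A\}.
\]
We assume the following \emph{existence} and \emph{factorization} properties for all $A$ and $B$. They are verified in Sections \ref{sec-free} and \ref{sec-ury}.
\begin{itemize}
\item[(E)] Some $h\in G_B$ satisfies $d(x,hy)=d_B(x,y)$ for all $x,y\in A$.
\item[(F)] $K(A,B)\subseteq G_AG_BG_AG_BG_A$.
\end{itemize}

Fix a group topology $\tau\subseteq\st$, and let $\nn$ be its filter of neighbourhoods of $1$. Call $B$ \emph{$U$-small} if $G_B\subseteq U$. Such sets exist for every $U\in\nn$. A \emph{cube root} of $U$ is a symmetric $V\in\nn$ with $V^3\subseteq U$. If $V$ is a cube root of $U$, $B$ is $V$-small and $g\in V$, then $gB$ is $U$-small, because $G_{gB}=gG_Bg^{-1}$.

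\begin{lem}\label{lem-merge}
Let $V$ be a cube root of $U$, and let $B$ and $C$ be $V$-small. For every $A$ there is a $U$-small set $D$ such that, for all $x,y\in A$,
\[
d_D(x,y)=\min_{z\in B}\bigl(d_C(x,z)\oplus d_C(z,y)\bigr)\geq\max\{d_B(x,y),d_C(x,y)\}.
\]
\end{lem}
\begin{proof}
By (E) there is $h\in G_C\subseteq V$ with $d(x,hz)=d_C(x,z)$ for all $x\in A$ and $z\in B$. The set $D=hB$ is $U$-small and satisfies the equality. The inequality follows from $d_C\geq d$ and \eqref{eq-lip}.
\end{proof}

\begin{defn}
A \emph{lower bound} is a condition $d_B(x,y)>r$ or $d_B(x,y)\geq r$ on an unknown set $B$, with $x,y,r$ fixed. A finite system of lower bounds is \emph{attainable} if it has a $U$-small solution for every $U\in\nn$. A pair $(x,y)$ is \emph{pinned} if $d_B(x,y)>d(x,y)$ is not attainable. A set $B$ \emph{avoids} $A$ if $d_B(x,y)>d(x,y)$ for every unpinned pair $(x,y)\in A^2$.
\end{defn}

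Since $\nn$ is invariant under conjugation, attainability of a lower bound depends on $(x,y)$ only through its $G$-orbit. Lemma \ref{lem-merge} turns $V$-small solutions of two systems into a $U$-small solution of their union. Induction gives the following.

\begin{cor}\label{cor-system}
A finite system of attainable lower bounds is attainable. In particular, avoiding a given set $A$ is attainable.\qed
\end{cor}

The next two statements bound $\tau$ from above and from below, respectively.

\begin{prop}\label{prop-upper}
For each $W\in\nn$ there is $A$ such that every attainable system has a solution $B$ with $K(A,B)\subseteq W$.
\end{prop}
\begin{proof}
Choose $V\in\nn$ with $V^5\subseteq W$. Take $A$ and the solution $B$ to be $V$-small, and apply (F).
\end{proof}

\begin{lem}\label{lem-point}
If $d_B(x,x)\geq r$ is not attainable, then $\{g\mid d(x,gx)<r\}\in\nn$. If $(x,x)$ is pinned, then $G_x\in\nn$.
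\end{lem}
\begin{proof}
For both claims it suffices, given $U\in\nn$, to find $W\in\nn$ such that each $g\in W$ satisfies $d(x,gx)\leq d_D(x,x)$ for some $U$-small $D$.

Take a cube root $V$ of $U$ and a $V$-small set $B$. By (E) there is $h\in G_x$ with $d(z,z')=d(z,x)\oplus d(x,z')$ for all $z\in B$ and $z'\in hB$. Let $W=V\cap hVh^{-1}$ and $g\in W$. The sets $g^{-1}B$ and $h^{-1}g^{-1}hB$ are $U$-small, and their distances from $x$ are $d(gx,B)$ and $d(gx,hB)$. Let $t$ be the larger distance and $D$ the corresponding set. Pick $z\in B$ and $z'\in hB$ within distance $t$ of $gx$, and put $s=\min\{d(x,z),d(x,z')\}$. Then $2s\leq d(z,z')\leq 2t$, so
\[
d(x,gx)\leq s\oplus t\leq\max\{2s,2t\}=2t=d_D(x,x).\qedhere
\]
\end{proof}

\section{Free amalgamation}\label{sec-free}

Let $\M$ and $G$ be as in Theorem \ref{thm-free}. Give $M$ the discrete metric, with values in $(\{0,1\},\max)$. Then $d_B(x,y)=0$ exactly when $x=y\in B$. Thus $K(A,B)=G_{A\cap B}$.

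\begin{lem}\label{lem-free}
The group $G$ satisfies \textup{(E)} and \textup{(F)}.
\end{lem}
\begin{proof}
Put $Z=A\cap B$, and choose $h\in G_B$ with $h(A\cup B)\perp_B(A\cup B)$. Since $hA\cap B=A\cap B=Z$, restriction gives $hA\perp_ZA$. In particular, for $x,y\in A$ we have $x=hy$ exactly when $x=y\in B$. This is (E).

If $k\in G_Z$ also satisfies $kA\perp_ZA$, then the map fixing $A$ and sending $hy$ to $ky$ for $y\in A$ is an isomorphism. It extends to an automorphism, so $k\in G_AhG_A\subseteq G_AG_BG_A$. Now let $g\in G_Z$, and choose $k\in G_Z$ with $kA\perp_Z(A\cup gA)$. The preceding remark applies to both $k$ and $g^{-1}k$. Hence $g=k(g^{-1}k)^{-1}\in G_AG_BG_AG_BG_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-free}]
Given a group topology $\tau\subseteq\st$, let $X=\{x\mid G_x\in\nn\}$. This set is invariant, and $\st^X\subseteq\tau$. Conversely, let $W\in\nn$. Proposition \ref{prop-upper} gives $A$, and $B$ avoiding $A$, with $G_{A\cap B}\subseteq W$. If $x\in A\cap B$ then $d_B(x,x)=0$, so $(x,x)$ is pinned, and $x\in X$ by Lemma \ref{lem-point}. Thus $\tau=\st^X$. If $G$ is transitive, then $X=M$ or $X=\emptyset$, so $\tau$ is $\st$ or trivial.
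\end{proof}

\section{Products of stabilizers in generalized Urysohn spaces}\label{sec-ury}

For the rest of the paper, $\U$ is an $\rr$-Urysohn space and $G=\Isom(\U)$. We write $Y'=\{y'\mid y\in Y\}$ for an abstract isometric copy of a set $Y\subseteq\U$. Unions marked $\sqcup$ are formally disjoint.

\begin{prop}\label{prop-ury}
For any distance monoid $\rr$, the group $G$ satisfies \textup{(E)} and \textup{(F)}.
\end{prop}
\begin{proof}
For (E), let $Y=A\cup B$, and put $x$ and $y'$ at distance $d_B(x,y)$ in $Y\sqcup Y'$. The triangle inequalities follow from \eqref{eq-lip} and $d_B\geq d$. By (EP) and homogeneity, some $h\in G$ has $d(x,hy)=d_B(x,y)$ for all $x,y\in Y$. It fixes $B$, because $d_B(z,z)=0$ for $z\in B$.

For (F), we first show that $k\in G_AG_BG_A$ whenever
\begin{equation}\label{eq-between}
d(x,y)\leq d(x,ky)\leq d_B(x,y)\qquad\text{for all }x,y\in A.
\end{equation}
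On $A\sqcup B\sqcup A'$, keep the distances within $A\sqcup B$. For $x,y\in A$ and $z\in B$, put $y'$ at distance $d(z,y)$ from $z$ and at distance $d(x,ky)$ from $x$. A triangle that misses one of the three parts is a copy of a triangle in $\U$. A triangle $x,z,y'$ has sides $d(x,z)$, $d(z,y)$ and $d(x,ky)$. The last is at most the sum of the other two, by the right half of \eqref{eq-between}. The other two inequalities hold with $d(x,y)$ in place of $d(x,ky)$, so they follow from the left half. We therefore have a pseudometric. By (EP) and homogeneity, some $h\in G_B$ satisfies $d(x,hy)=d(x,ky)$ for all $x,y\in A$. By homogeneity again, $k\in G_AhG_A$.

Now let $g\in K(A,B)$ and $Y=A\cup gA$. Consider the two maps $Y\sqcup A'\to\U$ that are the identity on $Y$ and send $y'$ to $y$ and to $gy$, respectively. Pull $d$ back along each of them and take the maximum. This is a pseudometric inducing the given metrics on $Y$ and $A'$. By (EP) and homogeneity, there is $k\in G$ with
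\[
d(u,ky)=\max\{d(u,y),d(u,gy)\}\qquad\text{for all }u\in Y,\ y\in A.
\]
Taking $u=x$ and $u=gx$ for $x\in A$, we get
\[
d(x,ky)=\max\{d(x,y),d(x,gy)\},\qquad d(x,g^{-1}ky)=\max\{d(y,gx),d(x,y)\}.
\]
As $g\in K(A,B)$ and $d_B$ is symmetric, both $k$ and $g^{-1}k$ satisfy \eqref{eq-between}. Hence $g=k(g^{-1}k)^{-1}$ lies in $G_AG_BG_AG_BG_A$.
\end{proof}

\section{The least topology in the archimedean case}

\begin{proof}[Proof of Theorem \ref{thm-arch}]
The topology $\tau_0$ is Hausdorff, hence non-trivial, and it is contained in $\st$. Let $\tau\subseteq\st$ be any group topology. Let $\Gamma$ be the set of $r\in R$ for which $d_B(x,x)\geq r$ is attainable. It is an initial segment of $R$, and by transitivity it does not depend on $x$. If $r\in\Gamma$, then \eqref{eq-diag} and Corollary \ref{cor-system} show that, for every $A$, the system
\begin{equation}\label{eq-far}
d_B(x,y)\geq r\qquad(x,y\in A)
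\end{equation}
is attainable.

We claim that $r\in\Gamma$ implies $2r\in\Gamma$. Given $U\in\nn$, take a cube root $V$ and a $V$-small set $B$. By \eqref{eq-far} there is a $V$-small set $C$ with $d_C(x,z)\geq r$ for all $z\in B$. Lemma \ref{lem-merge} then gives a $U$-small set $D$ with $d_D(x,x)\geq 2r$, proving the claim. Since $\rr$ is archimedean, $\Gamma=R$ or $\Gamma=\{0\}$.

Suppose $\Gamma=R$. Let $W\in\nn$, take $A$ from Proposition \ref{prop-upper}, and let $g\in G$ be arbitrary. For $r=\max_{x,y\in A}d(x,gy)$, that proposition gives a solution $B$ of \eqref{eq-far} with $K(A,B)\subseteq W$. Since $g\in K(A,B)$, we get $W=G$. So $\tau$ is trivial.

Suppose $\Gamma=\{0\}$. If $\rr$ has halves, then $\tau_m\subseteq\tau$ by Lemma \ref{lem-point}. Otherwise there is $r>0$ such that $2s>r$ for all $s>0$. Then $d_B(x,x)>0$ implies $d_B(x,x)\geq r$, which is not attainable. So every pair $(x,x)$ is pinned, and $\tau=\st$ by Lemma \ref{lem-point}.
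\end{proof}

\section{\texorpdfstring{The four topologies on $\Isom(\U)$}{The four topologies on Isom(U)}}

Now let $\rr=\mathcal S_b$. This monoid is archimedean and has halves, and $d$ is an ordinary metric. We first check that the list in Theorem \ref{thm-four} consists of four different group topologies.

\begin{lem}\label{lem-distinct}
The sets $N_{x,y}$ with $x\neq y$ generate a group topology at $1$, and $\tau_m\subsetneq\sph\subsetneq\st$.
\end{lem}
\begin{proof}
The family is invariant under conjugation, and $N_{x,y}^{-1}=N_{y,x}$. For $s\in S$ with $0<s<d(x,y)$, (EP) gives $z$ with $d(z,y)=s$ and $d(x,z)=d(x,y)-s$. Since $d(x,ghy)\leq d(x,gz)+d(z,hy)$, we have
\begin{equation}\label{eq-sub}
N_{z,y}\subseteq N_{x,z}N_{z,y}\subseteq N_{x,y}.
\end{equation}
So $\sph$ is a group topology. The inclusions hold because $G_y\subseteq N_{x,y}\subseteq\{g\mid d(y,gy)\leq 2d(x,y)\}$.

Given $A$ and $\epsilon>0$ in $R$, (EP) and homogeneity provide $g_1,g_2\in G$ with
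\[
d(x,g_1y)=\max\{d(x,y),\epsilon\},\qquad d(x,g_2y)=d(x,y)\oplus\epsilon\qquad(x,y\in A).
\]
Taking $A$ large and $\epsilon$ small, we can place $g_1$ in any given $\sph$-neighbourhood of $1$ while it moves a prescribed point. Likewise we can place $g_2$ in any given $\tau_m$-neighbourhood of $1$ and outside a prescribed $N_{x,y}$ with $d(x,y)<b$. So both inclusions are strict.
\end{proof}

\subsection{Pinned distances}
Fix a group topology $\tau$ with $\tau_m\subseteq\tau\subseteq\st$. By homogeneity, whether a pair is pinned depends only on the distance between its points. Let $\Delta$ be the set of distances $r<b$ of pinned pairs.

\begin{lem}\label{lem-half}
If $r\in\Delta$, then $\Delta$ has an element $s\leq r/2$.
\end{lem}
\begin{proof}
Let $d(x,y)=r$, and choose $U\in\nn$ such that $d_D(x,y)=r$ for all $U$-small $D$. Take a cube root $V$ of $U$, a $V$-small set $B$, and a $V$-small set $C$ avoiding $B\cup\{x,y\}$. By Lemma \ref{lem-merge}, and since $r<b$, some $z\in B$ satisfies
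\[
r=d_C(x,z)+d_C(z,y)\geq d(x,z)+d(z,y)\geq r.
\]
Equality holds throughout, so by the choice of $C$ both $(x,z)$ and $(z,y)$ are pinned. One of them has distance at most $r/2$.
\end{proof}

\begin{lem}\label{lem-tripod}
If $r\in\Delta$ and $0<2r<b$, then $N_{x,y}\in\nn$ whenever $d(x,y)\geq r$.
\end{lem}
\begin{proof}
By \eqref{eq-sub} we may assume $d(x,y)=r$. As $(x,y)$ is pinned, there is $U\in\nn$ such that every $U$-small set meets the closed set $I=\{z\mid d(x,z)+d(z,y)=r\}$. Take a cube root $V$ of $U$ and a $V$-small set $B$. Let $W$ consist of those $g\in V$ that send no point of $B\setminus I$ into $I$. Then $W\in\nn$, since $\tau_m\subseteq\tau$. For $g\in W$ the set $gB$ is $U$-small, so it meets $I$. Thus there is $z$ with both $z$ and $gz$ in $I$, and
\begin{equation}\label{eq-sum}
d(x,gy)+d(gx,y)\leq d(x,gz)+d(z,y)+d(x,z)+d(gz,y)=2r.
\end{equation}

By (EP), choose $y_1=y,y_2,y_3$ at distance $r$ from $x$ and at distance $2r$ from each other. Put $p_i=d(x,gy_i)$ and $q_i=d(gx,y_i)$. Applying \eqref{eq-sum} to each pair $(x,y_i)$, we find a member of $\nn$ on which $p_i+q_i\leq 2r$ for $i=1,2,3$. For $i\neq j$, the triangle inequality gives $p_i+p_j\geq 2r$ and $q_i+q_j\geq 2r$. Hence $p_i+p_j=2r$ for all $i\neq j$, which forces $p_1=r$. So this member of $\nn$ is contained in $N_{x,y}$.
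\end{proof}

\subsection{Proof of Theorem \ref{thm-four}}
Let $\tau\subseteq\st$ be a non-trivial group topology. By Theorem \ref{thm-arch} it contains $\tau_m$. If $0\in\Delta$, then $\tau=\st$ by Lemma \ref{lem-point}. Assume from now on that $0\notin\Delta$.

By Proposition \ref{prop-upper}, each $W\in\nn$ contains a set $K(A,B)$ in which $B$ avoids $A$. This set is the intersection, over $x,y\in A$, of the sets $\{g\mid d(x,gy)\leq d_B(x,y)\}$. Each of these is of one of three kinds.
\begin{itemize}
\item If $d(x,y)=b$, it is all of $G$.
\item If $(x,y)$ is not pinned, then $d_B(x,y)>d(x,y)$, so it is a $\tau_m$-neighbourhood of $1$.
\item If $d(x,y)\in\Delta$, then $x\neq y$ and it contains $N_{x,y}$.
\end{itemize}
Thus $\tau\subseteq\sph$, and $\tau=\tau_m$ if $\Delta$ is empty. If $\Delta$ is not empty, it has arbitrarily small positive elements by Lemma \ref{lem-half}. Lemma \ref{lem-tripod} then gives $N_{x,y}\in\nn$ for all $x\neq y$, so $\tau=\sph$. Together with Lemma \ref{lem-distinct}, this proves the theorem.\qed

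\end{document}
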